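\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\hat h}

\title{Diophantine pairs that extend to counterexamples to Dujella's conjecture on integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
Let $a<b<c$ be positive integers such that $ab+1$, $ac+1$, and $bc+1$ are squares. Dujella conjectured that every integral point on
\[
y^2=(ax+1)(bx+1)(cx+1)
\]
has $x\in\{-1,0,d_-,d_+\}$, where $d_\pm$ are the regular extension values. A.~Jurasi\'c and M.~Jurasi\'c disproved this by making $x_*=(c-a-b)/(ab)$ integral for infinitely many triples $\{5,115,c\}$. We determine all pairs $\{a,b\}$ for which this can be done: the necessary and sufficient condition is that $a^2+b^2+1$ be a square modulo $ab$. Every $a\not\equiv2\pmod4$ belongs to infinitely many such pairs, and an integral $x_*$ always makes all three factors nonsquares. We also prove a converse. There is an effective absolute constant $C$ such that, if $c>b^C$, an integral point with $x\notin\{-1,0,d_-,d_+,x_*\}$ is independent of the two standard points of the curve. This determines the integral points whenever $c>b^C$ and the rank is two.
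\end{abstract}

\noindent\textbf{Keywords.} Diophantine triples; integral points on elliptic curves; generalized Pell equations; canonical heights; elliptic logarithms.

\noindent\textbf{2020 Mathematics Subject Classification.} 11D09, 11G05, 11G50.

\section{Introduction}

A \emph{Diophantine $m$-tuple} is a set of $m$ positive integers in which the product of any two distinct elements is one less than a square. For a Diophantine triple $a<b<c$ we write
\[
ab+1=r^2,\qquad ac+1=s^2,\qquad bc+1=t^2,\qquad d_\pm=a+b+c+2abc\pm2rst,
\]
with $r,s,t>0$. The elliptic curve
\begin{equation}\label{eq:curve}
E:\qquad y^2=(ax+1)(bx+1)(cx+1)
\end{equation}
has the two standard rational points
\[
P=(0,1),\qquad S=\Bigl(\frac1{abc},\frac{rst}{abc}\Bigr),
\]
and the $x$-coordinates of $P+S$ and $P-S$ are $d_-$ and $d_+$. At $x=0$ and $x=d_\pm$ each factor in \eqref{eq:curve} is a square. Dujella \cite[Conjecture~1.4.5]{DujellaBook} conjectured that the only further integral point is $(-1,0)$, which occurs when $a=1$. In \cite[Problem~4.8]{DujellaOpen} he asked whether, at least, the three factors are squares at every integral point with $x\ne-1$. Under assumptions on the rank, the conjecture has been verified by $2$-descent in particular families. Dujella and Peth\H{o} \cite{DujellaPetho} treated the triples $\{1,3,c\}$ in rank two, Najman \cite{Najman} treated two families containing $\{k-1,k+1\}$, and Dujella \cite{Dujella2001,Dujella2026} treated Fibonacci triples.

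Both questions were recently answered in the negative by A.~Jurasi\'c and M.~Jurasi\'c \cite{JJ}. They observed that
\begin{equation}\label{eq:identity}
x_*=\frac{c-a-b}{ab}\qquad\text{satisfies}\qquad cx_*+1=(ax_*+1)(bx_*+1),
\end{equation}
so that $(x_*,\pm(cx_*+1))$ lies on $E$. We call the triple \emph{exceptional} if $x_*\in\Z$. The main theorem of \cite{JJ} gives infinitely many exceptional triples containing the pair $\{5,115\}$, and shows by computations modulo $11$ and $2851$ that the three factors are nonsquares for these triples.

In this paper we treat all Diophantine pairs. We show that every exceptional triple makes all three factors nonsquares, and that a pair $\{a,b\}$ extends to one, or equivalently to infinitely many, exceptional triples if and only if
\begin{equation}\label{eq:criterion}
a^2+b^2+1\ \text{ is a square modulo }\ ab
\end{equation}
(Theorem~\ref{thm:main}). The least elements of exceptional triples are exactly the positive integers $a\not\equiv2\pmod4$ (Corollary~\ref{cor:every-a}). We then show that every exceptional triple satisfies $b\ll(\log c)^8$, and that only $O((\log N)^{3+\varepsilon})$ of them have $c\le N$ (Theorem~\ref{thm:size}).

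Our second main result, Theorem~\ref{thm:converse}, shows that for large $c$ the standard points produce no other counterexamples. Put
\[
\Gamma=\{Q\in E(\Q): kQ\in\Z P+\Z S\ \text{for some integer } k\ge1\}.
\]
If $c>b^C$, where $C$ is an absolute constant, then all integral points of $\Gamma$ have $x\in\{-1,0,d_-,d_+,x_*\}$. In this range, the rank two theorem of \cite{DujellaPetho} therefore extends from $\{1,3\}$ to every pair, once $x_*$ is added to the list. We do not settle whether the enlarged list is complete for all triples: points outside $\Gamma$ and the range $c\le b^C$ remain open.

There are two main ideas. First, along a Pell orbit the third element $c$ is a quadratic polynomial in the index modulo $ab$, and \eqref{eq:criterion} is the condition on its discriminant. Second, the point \eqref{eq:identity} is the translate of $P$ by a point $T$ of order two, and both $P+T$ and $S+T$ are very close to the origin of $E(\R)$. Height estimates show that any point of $\Gamma$ with large integral $x$-coordinate is a small integral combination of these two points.

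\section{Exceptional triples and Pell orbits}

We shall use the standard relations
\begin{equation}\label{eq:d}
cd_\pm+1=(cr\pm st)^2,\qquad d_+d_-=(c-a-b)^2-4r^2,\qquad d_+>4abc.
\end{equation}
The first gives $d_-\ge0$. Since $c-a-b>-2r$, the second gives $c\ge a+b+2r$, so $x_*>0$. Distinguishing $d_-=0$ from $d_-\ge1$, we also recover the lemma of Jones \cite{Jones}:
\begin{equation}\label{eq:jones}
c=a+b+2r\qquad\text{or}\qquad c>4ab.
\end{equation}
We also need a theorem of Kedlaya \cite{Kedlaya}: if $n_1,n_2,n_3$ are positive integers and the product $(n_1n_2+1)(n_1n_3+1)(n_2n_3+1)$ is a square, then each of its three factors is a square.

\begin{proposition}\label{prop:nonsquare}
If $a<b<c$ is an exceptional triple, then none of $ax_*+1$, $bx_*+1$, $cx_*+1$ is a square. In particular, $x_*\notin\{-1,0,d_-,d_+\}$.
\end{proposition}

\begin{proof}
Suppose that $ax_*+1=U^2$ with $U>0$. Then $t^2-r^2=b(c-a)=(bU)^2$. Hence $t\ge bU+1$ and $ab+1=r^2\ge2bU+1$. It follows that $U\le a/2$ and $1\le x_*<a/4$. By \eqref{eq:d} and $c>abx_*$,
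\[
0\le d_-<\frac{(abx_*)^2}{4abc}<\frac{x_*}4<\frac a{16}.
\]
Modulo $ab$ we have $c\equiv a+b$, and therefore $d_-\equiv2(a+b)-2rst$ and $(rst)^2\equiv(a+b)^2+1$. Thus $ab$ divides
\[
4\bigl((a+b)^2+1\bigr)-\bigl(d_--2(a+b)\bigr)^2=4+d_-(4a+4b-d_-).
\]
This number is positive and less than $4+ab/2<ab$, a contradiction.

If $cx_*+1$ is a square, then so is $(ab+1)(ax_*+1)(bx_*+1)$, by \eqref{eq:identity}. If $bx_*+1$ is a square, then so is $(ac+1)(ax_*+1)(cx_*+1)$. In either case Kedlaya's theorem makes $ax_*+1$ a square, which we have excluded.
\end{proof}

Now fix a Diophantine pair $a<b$ and put $u=r+\sqrt{ab}$. Let $c_0\ge0$, $s_0>0$, and $t_0$ be integers with $ac_0+1=s_0^2$ and $bc_0+1=t_0^2$. As usual, their \emph{orbit} is defined for $k\in\Z$ by
\begin{equation}\label{eq:recurrence}
s_{k\pm1}=rs_k\pm at_k,\qquad t_{k\pm1}=rt_k\pm bs_k.
\end{equation}
We have $bs_k^2-at_k^2=b-a$ and
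\[
s_k\sqrt b\pm t_k\sqrt a=(s_0\sqrt b\pm t_0\sqrt a)u^{\pm k}>0.
\]
Hence $s_k>0$, and $t_k$ increases strictly from $-\infty$ to $\infty$. Put
\[
c_k=\frac{s_k^2-1}a=\frac{t_k^2-1}b\ge0.
\]
In particular, $t_k\ne0$. Every extension of the pair to a triple occurs in some orbit.

\begin{lemma}\label{lem:orbit}
The numbers $c_k$ are integers, and
\begin{equation}\label{eq:quadratic}
c_k\equiv c_0+2rs_0t_0\,k+(a+b)k^2\pmod{ab}\qquad(k\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Squaring \eqref{eq:recurrence} gives
\begin{equation}\label{eq:step}
c_{k\pm1}=a+b+c_k+2abc_k\pm2rs_kt_k.
\end{equation}
Thus all $c_k$ are integers, and $c_{k+1}-2c_k+c_{k-1}\equiv2(a+b)\pmod{ab}$. The right-hand side of \eqref{eq:quadratic} has the same second difference, and the two sides are congruent for $k=0,1$.
\end{proof}

\section{The counterexample families}

We can now determine the pairs to which the construction applies.

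\begin{theorem}\label{thm:main}
For a Diophantine pair $a<b$, the following conditions are equivalent.
\begin{enumerate}
\item The number $a^2+b^2+1$ is a square modulo $ab$.
\item There is an exceptional triple $a<b<c$.
\item There are infinitely many Diophantine triples $a<b<c$ for which $(x_*,\pm(cx_*+1))$ is an integral point on \eqref{eq:curve} at which all three factors are nonsquares.
\end{enumerate}
More precisely, in the orbit of $(c_0,s_0,t_0)=(0,1,1)$, a term $c_k>b$ gives an exceptional triple if and only if
\begin{equation}\label{eq:F}
F(k):=(a+b)(k^2-1)+2rk\equiv0\pmod{ab},
\end{equation}
and this congruence is solvable if and only if the first condition holds.
\end{theorem}

\begin{proof}
The third condition implies the second. The second implies the first, because
\[
(st)^2=abc^2+(a+b)c+1\equiv a^2+b^2+1\pmod{ab}
\]
when $c\equiv a+b\pmod{ab}$. The criterion \eqref{eq:F} follows from Lemma~\ref{lem:orbit}. Since $c_k\to\infty$, one solution of \eqref{eq:F} yields infinitely many exceptional triples, and Proposition~\ref{prop:nonsquare} then gives the third condition.

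It remains to solve \eqref{eq:F} under the first condition. By the Chinese remainder theorem, we may work modulo each prime power $p^n$ exactly dividing $ab$. Note that $p\nmid r$.

If $p$ is odd and $p\nmid a+b$, a solution exists because
\[
(a+b)F(k)\equiv\bigl((a+b)k+r\bigr)^2-(a^2+b^2+1)\pmod{ab}.
\]
If $p$ is odd and $p\mid a+b$, then $F$ reduces to the polynomial $2rk$ modulo $p$. Its simple root lifts by Hensel's lemma.

If $p=2$, then $r$ is odd and $8\mid ab$, so one of $a,b$ is divisible by $4$. Since $a^2+b^2+1$ is a square modulo $8$, so is the other. Hence $F/2$ has integer coefficients and reduces to the polynomial $k$ modulo $2$. Hensel's lemma applies again.
\end{proof}

\begin{corollary}\label{cor:every-a}
If $a\not\equiv2\pmod4$ is a positive integer, then infinitely many Diophantine pairs $a<b$ satisfy the conditions of Theorem~\ref{thm:main}. If $a\equiv2\pmod4$, then none does.
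\end{corollary}

\begin{proof}
The last paragraph of the preceding proof gives the second assertion. For the first, put $D=a^2+1$ and use Dirichlet's theorem to choose an arbitrarily large prime $\ell\equiv1\pmod{4D}$ as follows. If $a$ is odd, require $\ell\equiv2\pmod{a^2}$ and put $n=\ell$. If $4\mid a$, require $\ell\equiv1\pmod{a^2}$ and put $n=2\ell$. Define
\[
r=\frac{Dn^2}2-1,\qquad b=\frac{r^2-1}a.
\]
In both cases $r\equiv1\pmod{a^2}$, so $b$ is an integer divisible by $a$. Hence $a^2+b^2+1\equiv D\pmod{ab}$, where $ab=Dn^2(Dn^2-4)/4$.

An odd prime power dividing $ab$ divides one of $D$, $Dn^2-4$, and $\ell^2$. In the first two cases $D$ is clearly a square modulo this prime power. In the third case this follows from quadratic reciprocity and Hensel's lemma. Finally, if $a$ is odd, then $ab$ is odd, while if $4\mid a$, then $D\equiv1\pmod8$ is a square modulo every power of $2$. Thus \eqref{eq:criterion} holds.
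\end{proof}

\section{The size of the exceptional triples}

The next result is uniform in the pair. It shows in particular that the construction cannot yield a polynomial family of counterexamples.

\begin{theorem}\label{thm:size}
Every exceptional triple satisfies $a\ll(\log c)^2$ and $b\ll(\log c)^8$, with absolute implied constants. For every $\varepsilon>0$ and all large $N$, the number $\mathcal N(N)$ of exceptional triples with $c\le N$ satisfies
\[
\log N\ll\mathcal N(N)\ll_\varepsilon(\log N)^{3+\varepsilon}.
\]
\end{theorem}

\begin{proof}
Number the orbit of $(c,s,t)$ so that $t_{-1}<0<t_0$, and put $e=c_0$, $f=c_{-1}$. Squaring $rt_0<bs_0$ gives $e<b$, and squaring $r|t_{-1}|<bs_{-1}$ gives $f<b$. Thus $c=c_k$ with $k\ge1$. Since $s_{i+1}>2s_i$ for $i\ge0$, we have $k\ll\log c$. From \eqref{eq:step} we obtain
\[
ef+1=(re-s_0t_0)^2,\qquad e+f-a-b=2r(re-s_0t_0).
\]
As $|e+f-a-b|<2b$, it follows that $aef<b$.

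Put $M=k^2+k-1$, so that $k\le M\le2k^2$. By \eqref{eq:quadratic} with index $-1$, we have $2rs_0t_0\equiv e-f+a+b\pmod{ab}$. The condition $c_k\equiv a+b\pmod{ab}$ therefore becomes
\[
ab\mid(k+1)e-kf+M(a+b).
\]
The right-hand side is positive and less than $6k^2b$. Hence $a<6k^2$. Also, $b$ divides
\[
H=(k+1)e-kf+Ma.
\]

We claim that $g=\min(e,f)$ is less than $4k$, and we may assume that $g>0$. If $H\ne0$, then $b\le4k\max(e,f)$ or $b\le4k^2a$, and either inequality combined with $aef<b$ proves the claim. If $H=0$, then $f>a+e$. Moreover, $e\ne a$ because $a^2+1$ is not a square, so $\{a,e,f\}$ is a Diophantine triple. By \eqref{eq:jones}, either $f=a+e+2s_0$ or $f>4ae$. In the first case $H=0$ becomes $(s_0-ak)^2=a^2+1$, which is impossible. In the second case $4kae<2kae+2k^2a$, so $e<k$. This proves the claim.

Let $i\in\{-1,0\}$ be an index with $c_i=g$, and put $j=k-i$. Lemma~\ref{lem:orbit}, applied with initial term $c_i$, gives $a\equiv g+2rs_it_ij+aj^2\pmod b$. Since $(rt_i)^2\equiv1\pmod b$, we get
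\begin{equation}\label{eq:divisor}
b\mid\bigl(g+a(j^2-1)+2js_i\bigr)\bigl(g+a(j^2-1)-2js_i\bigr).
\end{equation}
The two factors equal $\bigl((s_i\pm aj)^2-a^2-1\bigr)/a$, so they are nonzero. Each is $O(k^4)$, and hence $b\ll k^8$.

Now let $c\le N$ and $L=\log N$. There are $O(L)$ choices for $j$ and $O(L^2)$ choices for $(a,g)$ with $g=0$. If $g>0$, then $ag=s_i^2-1$ and $s_i\ll L^{3/2}$, so the divisor bound again leaves $O(L^2)$ choices for $(a,g)$. By \eqref{eq:divisor}, there are then $O_\varepsilon(L^\varepsilon)$ choices for $b$. These data and the sign of $t_i$ determine $c$, which proves the upper bound. The lower bound follows from \eqref{eq:F} for any one pair satisfying \eqref{eq:criterion}, since $\log c_k\ll k$ in a fixed orbit.
\end{proof}

\section{Height estimates}

In this section and the next, $a<b<c$ is any Diophantine triple for which $\log c/\log b$ is sufficiently large. We put $\gamma=\log c$. The symbol $o(1)$ denotes a quantity that tends to zero, uniformly in the triple, as $\log c/\log b\to\infty$. Thus $b=c^{o(1)}$. Implied constants are absolute, and all estimates are effective.

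The substitution $X=abc\,x$, $Y=abc\,y$ gives the model
\[
Y^2=A_1A_2A_3,\qquad A_1=X+ab,\quad A_2=X+ac,\quad A_3=X+bc,
\]
of discriminant $\Delta=16\bigl(abc(b-a)(c-a)(c-b)\bigr)^2$. An integral point always means one with $x,y\in\Z$. For $\{i,j,k\}=\{1,2,3\}$, the duplication formula is
\begin{equation}\label{eq:duplication}
A_i(2Z)=\frac{G_i(Z)^2}{4Y(Z)^2},\qquad G_i=A_iA_j+A_iA_k-A_jA_k.
\end{equation}
Let $T$ be the point of order two with $X(T)=-ab$. From $A_1(Z+T)A_1(Z)=ab(c-a)(c-b)$ we obtain
\begin{equation}\label{eq:translates}
X(P+T)=c(c-a-b),\qquad X(S+T)=\frac{ab}{r^2}\bigl(c^2-(a+b)c-1\bigr).
\end{equation}
In particular, $x(P+T)=x_*$.

Let $h$ be the logarithmic height on $\Q$, let $\hh(Z)=\lim n^{-2}h(X(nZ))$, and let $\langle\ ,\ \rangle$ be the bilinear form with $\langle Z,Z\rangle=\hh(Z)$. We use the local decomposition $\hh=\sum_v\lambda_v$ in the normalization of \cite[Sections~3 and~4]{MS}. The function $\lambda_v$ is continuous on $E(\Q_v)\setminus\{O\}$, differs from $\log\max(1,|X|_v)$ by a bounded function, and satisfies
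\begin{equation}\label{eq:functional}
\lambda_v(2Z)=4\lambda_v(Z)-\log|4Y(Z)^2|_v\qquad(2Z\ne O).
\end{equation}
For every prime $p$ we have, by \cite[Lemma~4.3]{MS},
\begin{equation}\label{eq:tate}
\lambda_p(Z)\ge\tfrac14\log|\Delta|_p.
\end{equation}
Moreover, $\lambda_p-\frac16\log|\Delta|_p$ is independent of the model, and on a minimal model $\lambda_p\ge0$ at points with nonsingular reduction.

\begin{lemma}\label{lem:local}
Let $m_v(Z)$ and $M_v(Z)$ be the middle one and the largest of the three numbers $|A_i(Z)|_v$. Then
\[
\log m_v(Z)-O(1)\le\lambda_v(Z)\le\log M_v(Z)+O(1),
\]
and the error terms may be omitted when $v\ne2,\infty$.
\end{lemma}

\begin{proof}
We have $G_i+G_j=2A_iA_j$ and $G_i-G_j=2A_k(A_i-A_j)$. If $|A_i|_v,|A_j|_v\ge m_v$, then $|A_iA_j|_v\ge m_v^2$. Otherwise we may assume that $|A_i|_v<m_v\le|A_j|_v,|A_k|_v$. For finite $v$ this gives $|A_k(A_i-A_j)|_v\ge m_v^2$. For $v=\infty$, one of $|A_i|$ and $|A_i-A_j|$ is at least $m_v/2$. In all cases
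\[
\max(|G_i|_v,|G_j|_v)\ge m_v^2/K_v,
\]
where $K_2=K_\infty=2$ and $K_v=1$ otherwise. As this holds for every pair $i\ne j$, formula \eqref{eq:duplication} gives $m_v(2Z)\,|4Y(Z)^2|_v\ge m_v(Z)^4/K_v^2$.

The function $\phi=\lambda_v-\log m_v$ is bounded and continuous. By \eqref{eq:functional}, it satisfies $4\phi(Z)\ge\phi(2Z)-2\log K_v$ on the dense set where $2Z\ne O$. Taking infima gives $\phi\ge-\frac23\log K_v$. The upper bound follows in the same way, by taking suprema, from $|G_i|_p\le M_p^2$ and $|G_i|_\infty\le3M_\infty^2$.
\end{proof}

\begin{lemma}\label{lem:global}
There is a positive integer $\tau=c^{o(1)}$ such that the following statements hold for all $Z\in E(\Q)\setminus\{O\}$.
\begin{enumerate}
\item If $X(Z)=U/V$ with integers $U$ and $V>0$, then $\hh(Z)\le\log(|U|+bcV)+O(1)$.
\item We have $\hh(Z)\le h(x(Z))+(\frac12+o(1))\gamma$.
\item If $X(Z)>0$, then $\hh(Z)\ge\log X(Z)-(\frac32+o(1))\gamma$.
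\item If $Z\in\tau E(\Q)$, then $\hh(Z)\ge(1-o(1))\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the sum of the upper bounds in Lemma~\ref{lem:local}.

For the second we may assume that $2Z\ne O$. Since $A_1=ab(cx+1)$, $A_2=ac(bx+1)$, and $A_3=bc(ax+1)$, we have $G_1=abc\,G(x)$, where $G$ is a quadratic polynomial with integer coefficients of size $O(abc)$. By \eqref{eq:duplication}, $X(2Z)+ab=G(x)^2/(4y^2)$. After clearing denominators, the first statement gives $4\hh(Z)\le4h(x)+2\log(abc)+O(1)$.

The third statement follows from Lemma~\ref{lem:local} at infinity, from \eqref{eq:tate} at the primes, and from $\Delta=c^{6+o(1)}$.

For the fourth, let $\tau$ be the product of the Tamagawa numbers of $E$. By the Kodaira--N\'eron theorem and the divisor bound,
\[
\tau\le\prod_{p\mid\Delta}\max(4,v_p(\Delta))\le\prod_{p\mid\Delta}(v_p(\Delta)+1)^2=c^{o(1)}.
\]
Let $X=w^2X'+w_0$, with $w$ a positive integer, be the change of coordinate to a global minimal model. At the points of order two $4X'$ is an integer. Hence $w^2$ divides $4a(c-b)$ and $4b(c-a)$, and so it divides $4ab(b-a)$. A point $Z\in\tau E(\Q)$ has nonsingular reduction everywhere on the minimal model, so $\sum_p\lambda_p(Z)\ge-2\log w=-o(1)\gamma$. Finally, any two of the $A_i$ differ by at least $c-b$. Thus $m_\infty(Z)\ge(c-b)/2$ and $\lambda_\infty(Z)\ge\gamma-O(1)$.
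\end{proof}

\begin{lemma}\label{lem:gram}
Uniformly for $\mu,\nu\in\R$, we have
\[
\hh(\mu P+\nu S)=(1+o(1))\bigl(\tfrac12\mu^2+\nu^2\bigr)\gamma
\]
in $E(\Q)\otimes\R$. In particular, $P$ and $S$ are independent.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:global}(2) to $P$, and Lemma~\ref{lem:global}(3) to $P+T$. By \eqref{eq:translates}, this gives $\hh(P)=(\frac12+o(1))\gamma$.

At $S$ we have $(A_1,A_2,A_3)=(r^2,s^2,t^2)$. Thus $m_\infty(S)>c$, and $bs^2-at^2=b-a$ implies $m_p(S)\ge|r^2(b-a)|_p$ for every prime $p$. Lemmas~\ref{lem:local} and~\ref{lem:global}(1) give $\hh(S)=(1+o(1))\gamma$.

Since $0\le d_\pm\ll abc$, Lemma~\ref{lem:global}(2) gives $\hh(P\pm S)\le(\frac32+o(1))\gamma$ for both signs. Therefore $\langle P,S\rangle=o(1)\gamma$.
\end{proof}

\begin{lemma}\label{lem:small}
There is an absolute constant $\eta>0$ such that $\Gamma$ contains no integral point with $1\le x\le c^\eta$.
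\end{lemma}

\begin{proof}
Let $0<\eta<1$, and let $Q=(x,y)$ be an integral point with $1\le x\le c^\eta$. In this proof $\epsilon$ denotes quantities of size $O(\eta)+o(1)$.

If $v_p(c)\le v_p(ab)$, then $|A_2|_p$ and $|A_3|_p$, and hence $m_p(Q)$, are at least
\[
|a^2b^2(ax+1)(bx+1)|_p.
\]
For any other prime, $v_p(c-a)=v_p(a)$ and $v_p(c-b)=v_p(b)$, so \eqref{eq:tate} gives
\[
\lambda_p(Q)\ge\tfrac12\log|4a^2b^2(b-a)c|_p.
\]
By Lemma~\ref{lem:local} and the product formula, $\sum_p\lambda_p(Q)\ge-(\frac12+\epsilon)\gamma$. Also $m_\infty(Q)>c$. Together with Lemma~\ref{lem:global}(2), this proves that $\hh(Q)=(\frac12+\epsilon)\gamma$.

The chord construction gives, up to the order of the signs,
\[
X(Q\pm P)=\frac{(a+b+c)x+2\mp2y}{x^2},\qquad
x(Q\pm S)=\frac{(rst\,x\mp y)^2-(abc\,x-1)^2}{x(abc\,x-1)^2}.
\]
The first two parts of Lemma~\ref{lem:global} now yield
\[
\hh(Q\pm P)\le(1+\epsilon)\gamma,\qquad\hh(Q\pm S)\le(\tfrac52+\epsilon)\gamma.
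\]
Hence $|\langle Q,P\rangle|\le\epsilon\gamma$ and $|\langle Q,S\rangle|\le(\frac12+\epsilon)\gamma$. By Lemma~\ref{lem:gram}, the orthogonal projection of $Q$ onto $\R P+\R S$ has height at most $(\frac14+\epsilon)\gamma$. If $\eta$ is small enough, this is less than $\hh(Q)$, so $Q\notin\Gamma$.
\end{proof}

\section{The integral points in rank two}

To pass from heights to integral points we use the elliptic logarithm method; see \cite{ST}. Its combination with Tamagawa numbers to obtain uniform statements appears, for multiples of one point, in Ingram \cite{Ingram}.

For a point $Z\ne O$ of the identity component $E^0(\R)$, that is, a point with $X(Z)\ge-ab$, put
\[
z(Z)=\pm\int_{X(Z)}^\infty\frac{dX}{2\sqrt{A_1A_2A_3}},
\]
with the plus sign when $Y(Z)\ge0$. Put $z(O)=0$ and $\omega=2z(T)$. Then $|z|\le\omega/2$, and $z$ induces an isomorphism $E^0(\R)\to\R/\omega\Z$. Comparing integrands gives
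\begin{equation}\label{eq:z}
(X(Z)+bc)^{-1/2}\le|z(Z)|\le X(Z)^{-1/2},
\end{equation}
where the upper bound requires $X(Z)>0$. In particular, $\omega\ge(bc)^{-1/2}$.

We need the following weak form of David's theorem \cite[Th\'eor\`eme~2.1]{David}. There is an effective absolute constant $C_1\ge1$ with the following property. Suppose that $Z_1,Z_2\in E(\Q)\cap E^0(\R)$, that $m,n,j\in\Z$, and that
\[
W\ge\max\{\log(bc),\ \hh(Z_1),\ \hh(Z_2),\ \log(1+|m|+|n|+|j|)\}.
\]
Then the linear form $\Lambda=mz(Z_1)+nz(Z_2)+j\omega$ satisfies
\begin{equation}\label{eq:david}
\Lambda=0\qquad\text{or}\qquad|\Lambda|\ge\exp(-W^{C_1}).
\end{equation}
Indeed, the period lattice is rectangular and the ratio of its longer side to its shorter side is $O(W)$, so all the logarithmic parameters in David's bound are $O(W)$.

\begin{theorem}\label{thm:converse}
There is an effectively computable absolute constant $C$ with the following property. If $a<b<c$ is a Diophantine triple with $c>b^C$, then $P$ and $S$ are independent, and the $x$-coordinates of the integral points in $\Gamma$ are exactly
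\[
0,\qquad d_-,\qquad d_+,
\]
together with $-1$ if $a=1$, and $x_*$ if $c\equiv a+b\pmod{ab}$.
\end{theorem}

\begin{proof}
Independence was proved in Lemma~\ref{lem:gram}. The listed values belong to $P$, $P\pm S$, a point of order two, and $P+T$, all of which lie in $\Gamma$. For an integer $x\le-1$, the right-hand side of \eqref{eq:curve} is negative unless $a=1$ and $x=-1$. By Lemma~\ref{lem:small}, it remains to consider an integral point $Q=(x,y)\in\Gamma$ with $x>c^\eta$.

Choose $P'=\pm(P+T)$ and $S'=\pm(S+T)$ with positive elliptic logarithms. By \eqref{eq:translates} and \eqref{eq:z},
\begin{equation}\label{eq:logs}
z(P')=\frac1c+O\Bigl(\frac b{c^2}\Bigr),\qquad z(S')=\frac r{c\sqrt{ab}}+O\Bigl(\frac b{c^2}\Bigr).
\end{equation}
Write $Q=\mu P'+\nu S'$ in $E(\Q)\otimes\Q$. Lemmas~\ref{lem:global}(2) and~\ref{lem:gram} give
\begin{equation}\label{eq:munu}
(1+o(1))\bigl(\tfrac12\mu^2+\nu^2\bigr)\gamma\le\log x+\bigl(\tfrac12+o(1)\bigr)\gamma.
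\end{equation}

We first bound the denominators of $\mu$ and $\nu$. By Dirichlet's approximation theorem, there are integers $1\le q\le4\tau^2$ and $m_1,n_1$ with $|q\mu-m_1|,|q\nu-n_1|\le1/(2\tau)$. The rational point $\tau(qQ-m_1P'-n_1S')$ has height at most $(\frac38+o(1))\gamma$, so it equals $O$ by Lemma~\ref{lem:global}(4). Hence, with $k=\tau q=c^{o(1)}$, the numbers $m=k\mu$ and $n=k\nu$ are integers, and $kQ=mP'+nS'$ in $E(\Q)$. Thus
\begin{equation}\label{eq:form}
kz(Q)=mz(P')+nz(S')+j\omega,\qquad j\in\Z,\quad|j|\le k+|m|+|n|.
\end{equation}

Next we bound $\mu$ and $\nu$ themselves. The left-hand side of \eqref{eq:form} is nonzero and has absolute value at most $kx^{-1/2}$. By \eqref{eq:munu}, we may apply \eqref{eq:david} with $W\ll\gamma+\log\log x$. We get $\log x\ll(\gamma+\log\log x)^{C_1}$, and so $\log x\ll\gamma^{C_1}$. By \eqref{eq:munu} again,
\begin{equation}\label{eq:size}
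|\mu|+|\nu|\le c^{o(1)}.
\end{equation}
Now \eqref{eq:z}, \eqref{eq:logs}, and \eqref{eq:form} give
\[
|j|\le(bc)^{1/2}c^{o(1)}\bigl((abc\,x)^{-1/2}+c^{-1}\bigr)\le c^{-\eta/2+o(1)}<1.
\]
Therefore $j=0$ and $z(Q)=\mu z(P')+\nu z(S')$.

We now show that $\mu$ and $\nu$ are integers. Let $\mu_0,\nu_0$ be integers nearest to $\mu,\nu$, and put $Z=Q-\mu_0P'-\nu_0S'\in E(\Q)$. By Lemma~\ref{lem:gram} and \eqref{eq:logs},
\[
\hh(Z)\le\bigl(\tfrac38+o(1)\bigr)\gamma,\qquad|z(Z)|\le\frac2c.
\]
If $Z\ne O$, then \eqref{eq:z} gives $X(Z)\ge c^2/4-bc$, and Lemma~\ref{lem:global}(3) gives $\hh(Z)\ge(\frac12-o(1))\gamma$. This is a contradiction. Hence $\mu,\nu\in\Z$, they are not both zero, and $Q=\mu P'+\nu S'$ in $E(\Q)$.

Since $ab$ is not a square, $\mu^2ab-\nu^2r^2$ is a nonzero integer. Consequently,
\[
\Bigl|\mu+\frac{\nu r}{\sqrt{ab}}\Bigr|\ge\frac1{2ab(|\mu|+|\nu|)}\ge c^{-o(1)}.
\]
With \eqref{eq:logs} and \eqref{eq:size}, this gives $|z(Q)|\ge c^{-1-o(1)}$. By \eqref{eq:z}, $x\le c^{1+o(1)}$, and then \eqref{eq:munu} gives $\mu^2+2\nu^2\le3$.

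If $(\mu,\nu)=(\pm1,0)$, then $x=x_*$. If $|\mu|=|\nu|=1$, then $Q=\pm P\pm S$ and $x\in\{d_-,d_+\}$. If $(\mu,\nu)=(0,\pm1)$, then \eqref{eq:translates} gives $x=(c^2-(a+b)c-1)/(cr^2)$, which is not an integer because its numerator is coprime to $c$.
\end{proof}

\begin{corollary}\label{cor:rank}
With $C$ as in Theorem~\ref{thm:converse}, the following statements hold.
\begin{enumerate}
\item A Diophantine pair $\{a,b\}$ has infinitely many extensions $c$ for which a point of $\Gamma$ violates Dujella's conjecture if and only if it satisfies \eqref{eq:criterion}.
\item If $c>b^C$ and $E(\Q)$ has rank two, then Dujella's conjecture holds for $\{a,b,c\}$ if and only if $c\not\equiv a+b\pmod{ab}$.
\item For all but finitely many exceptional triples, $\Gamma$ contains exactly eight integral points if $a>1$, and exactly nine if $a=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{thm:main} and~\ref{thm:converse}. In the second we have $\Gamma=E(\Q)$, so Theorem~\ref{thm:converse} and Proposition~\ref{prop:nonsquare} apply. For the third, Theorem~\ref{thm:size} shows that all but finitely many exceptional triples satisfy $c>\max(b^C,a+b+2r)$. For these, $0,d_-,d_+,x_*$ are distinct, and each gives two integral points.
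\end{proof}

\section{Examples}

The table lists some pairs satisfying \eqref{eq:criterion}, each with one solution $k$ of \eqref{eq:F}. Every index congruent to $k$ modulo $ab$ gives a counterexample.
\[
\begin{array}{c|ccccc}
\{a,b\}&\{8,28\}&\{12,24\}&\{5,115\}&\{15,45\}&\{29,31\}\\ \hline
r&15&17&24&26&30\\
k&-26&-54&15&105&266\\
F(k)/(ab)&105&358&48&988&4740
\end{array}
\]
For $\{5,115\}$, the congruence \eqref{eq:F} is $120(k^2-1)+48k\equiv0\pmod{575}$. Its solutions $k\equiv15,440\pmod{575}$ with $k\ge0$ give the family in the main theorem of \cite{JJ}.

For the pair $\{n-1,n+1\}$, condition \eqref{eq:criterion} says that $5$ is a square modulo $n^2-1$. It holds for $n=30$ and fails for $n=2$. Thus no exceptional triple has $(a,b)=(1,3)$, in agreement with \cite{DujellaPetho}.

\begin{thebibliography}{99}

\bibitem{David}
S.~David, \emph{Minorations de formes lin\'eaires de logarithmes elliptiques}, M\'em. Soc. Math. France (N.S.) \textbf{62} (1995).

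\bibitem{Dujella2001}
A.~Dujella, Diophantine $m$-tuples and elliptic curves, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{13} (2001), 111--124.

\bibitem{DujellaBook}
A.~Dujella, \emph{Diophantine $m$-tuples and Elliptic Curves}, Developments in Mathematics 79, Springer, Cham, 2024.

\bibitem{DujellaOpen}
A.~Dujella, Open problems on Diophantine $m$-tuples and elliptic curves, \url{https://web.math.pmf.unizg.hr/~duje/pdf/open2.pdf}.

\bibitem{Dujella2026}
A.~Dujella, Ranks and integer points on elliptic curves induced by Fibonacci triples, arXiv:2609.01789 (2026).

\bibitem{DujellaPetho}
A.~Dujella and A.~Peth\H{o}, Integer points on a family of elliptic curves, \emph{Publ. Math. Debrecen} \textbf{56} (2000), 321--335.

\bibitem{Ingram}
P.~Ingram, Multiples of integral points on elliptic curves, \emph{J. Number Theory} \textbf{129} (2009), 182--208.

\bibitem{Jones}
B.~W.~Jones, A second variation on a problem of Diophantus and Davenport, \emph{Fibonacci Quart.} \textbf{16} (1978), 155--165.

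\bibitem{JJ}
A.~Jurasi\'c and M.~Jurasi\'c, Counterexamples to Dujella's conjecture on integral points on the elliptic curve attached to a Diophantine triple, arXiv preprint, August 2026.

\bibitem{Kedlaya}
K.~S.~Kedlaya, When is $(xy+1)(yz+1)(zx+1)$ a square?, \emph{Math. Mag.} \textbf{71} (1998), 61--63.

\bibitem{MS}
J.~S.~M\"uller and M.~Stoll, Computing canonical heights on elliptic curves in quasi-linear time, \emph{LMS J. Comput. Math.} \textbf{19} (2016), suppl.~A, 391--405; arXiv:1509.08748.

\bibitem{Najman}
F.~Najman, Integer points on two families of elliptic curves, \emph{Publ. Math. Debrecen} \textbf{75} (2009), 401--418.

\bibitem{ST}
R.~J.~Stroeker and N.~Tzanakis, Solving elliptic diophantine equations by estimating linear forms in elliptic logarithms, \emph{Acta Arith.} \textbf{67} (1994), 177--196.

\end{thebibliography}

\end{document}
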